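\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\gp}{\nabla_{\|}}
\newcommand{\Pe}{P_{\mathrm{ext}}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
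\newcommand{\ls}{\lesssim}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title[Surface tension and decay for compressible waves]{Traveling and stationary waves for the free boundary compressible Navier-Stokes equations: sharp conditions on surface tension and decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a horizontally infinite layer of viscous, barotropic, compressible fluid in dimension $n\ge3$, with a rigid bottom and a free top. It is acted on by gravity and by stresses and forces that travel at constant speed. Stevenson and Tice proved that small Sobolev data generate traveling waves, provided that the wave speed and the coefficient of surface tension are both positive. We determine what happens when either hypothesis is dropped.

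Without surface tension their theorem is false: there are smooth, compactly supported data, arbitrarily small in every Sobolev space, that generate no small solitary wave. Well-posedness is restored, uniformly as the surface tension vanishes, if the Sobolev norms of the data on unit slabs transverse to the direction of travel are small in $\ell^1$. No space $\ell^p$ with $p>1$ will do. With surface tension we construct waves of every speed, including stationary ones, and again find the exact range of admissible $p\in[1,2]$. The construction does not use a Nash-Moser theorem, and in three dimensions it needs four derivatives of the forces instead of twelve.
\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid dissipates energy, so a solitary wave on a horizontal layer of such a fluid has to be driven by an external source. The existence theory for these waves was begun by Leoni and Tice~\cite{LT} and extended to compressible fluids by Stevenson and Tice~\cite{ST}. In three or more dimensions the compressible theory rests on two hypotheses: the source must move, and the free surface must carry surface tension. The purpose of this paper is to decide whether they are needed.

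The equations are given in Section~\ref{s:eq} and earlier work is reviewed in Section~\ref{s:prev}. We flatten the domain in Section~\ref{s:flat} and state the results in Section~\ref{s:main}. Section~\ref{s:strat} describes the proofs, and Section~\ref{s:not} fixes notation.

\subsection{Traveling waves and stratified equilibria}\label{s:eq}

Throughout, $n\ge3$ and $d=n-1$. Given a depth $b>0$ and a function $\eta:\R^d\to(-b,\infty)$, the fluid occupies $\Omega[\eta]=\{(x,z)\in\R^d\times\R:0<z<b+\eta(x)\}$. Its top is $\Sigma[\eta]$, with upward normal $\cN=(-\nabla\eta,1)$, and its bottom is $\Sigma_0$. A wave with speed $\gamma\ge0$ in the direction $e_1$, density $\sigma$, and velocity $w$ solves
\begin{equation}\label{euler}
\begin{cases}
\nabla\cdot(\sigma(w-\gamma e_1))=0&\text{in }\Omega[\eta],\\
\sigma(w-\gamma e_1)\cdot\nabla w+\nabla P(\sigma)-\nabla\cdot\St^\sigma w=-\g\sigma e_n+\sigma\cG+\cF&\text{in }\Omega[\eta],\\
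(\St^\sigma w-\cT)\cN=(P(\sigma)-\Pe+\varsigma\mathscr H(\eta))\cN&\text{on }\Sigma[\eta],\\
w\cdot\cN+\gamma\pd_1\eta=0&\text{on }\Sigma[\eta],\\
w=0&\text{on }\Sigma_0.
\end{cases}
\end{equation}
Here $\g>0$ is gravity, $\varsigma\ge0$ is the coefficient of surface tension, $\mathscr H(\eta)=\nabla\cdot(\br{\nabla\eta}^{-1}\nabla\eta)$, and
\[
\St^\sigma w=\mu(\sigma)\mathbb D^0w+\lambda(\sigma)(\nabla\cdot w)I,\qquad \mathbb D^0w=\nabla w+\nabla w^{\mathrm t}-\tfrac2n(\nabla\cdot w)I.
\]
The data $\cD=(\cT,\cG,\cF)$ consist of a stress, a specific force, and a force, all defined on $\R^n$. For $\gamma>0$ this is the system of~\cite{ST}, where the velocity is rescaled by $\gamma$.

We keep the constitutive assumptions of~\cite{ST}. The functions $P,\mu,\lambda$ are smooth on $(0,\infty)$, with $P'>0$, $\mu>0$, and $\lambda\ge0$. Moreover $\Pe=P(\varrho_b)$ for some $\varrho_b>0$ with $\int_{\varrho_b}^\infty t^{-1}P'(t)\,dt>\g b$. The enthalpy and the equilibrium density are
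\[
H(\sigma)=-\g b+\int_{\varrho_b}^\sigma t^{-1}P'(t)\,dt\quad\text{and}\quad\varrho(z)=H^{-1}(-\g z).
\]
The function $\varrho$ is smooth near $[0,b]$, and $(\sigma,w,\eta)=(\varrho,0,0)$ solves \eqref{euler} when $\cD=0$. We put $\kappa=\varrho/P'(\varrho)$, so that $\varrho'=-\g\kappa$.

\subsection{Previous work}\label{s:prev}

For incompressible fluids, Leoni and Tice~\cite{LT} constructed small traveling waves with $\gamma\neq0$, assuming $\varsigma>0$ if $n\ge3$. Their theory was extended to several layers by Stevenson and Tice~\cite{STm}, to inclined and periodic layers by Koganemaru and Tice~\cite{KT}, and to heat-conducting fluids by Choi and Tice~\cite{CT}. Stevenson and Tice~\cite{STs} reached $\gamma=0$, with $\varsigma>0$ and $n=3$, by using horizontal integrability exponents below $2$; we borrow this idea. Banihashemi and Nguyen~\cite{BN} found large periodic waves, again with surface tension.

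Less is known when $\varsigma=0$ and $n\ge3$. Stevenson and Tice~\cite{STw} removed surface tension for a shallow water model. Bemelmans~\cite{Bem} treated stationary drops. The work closest to our positive result is that of Abergel and Bailly~\cite{AB}, who constructed stationary incompressible flows down a three-dimensional channel in weighted Sobolev spaces, by Nash-Moser iteration. Like \cite{AB,BN,LT}, we use the operator that sends a normal stress to the resulting normal velocity. For the initial value problem without surface tension we refer to Guo and Tice~\cite{GT} and, for compressible fluids, to Jang, Tice, and Wang~\cite{JTW} and Sun and Wang~\cite{SW}. Integrability in time of the velocity gradient is a familiar requirement there, and it is the basis of the $L^1$ theory of Danchin, Hieber, Mucha, and Tolksdorf~\cite{DHMT}. In our problem $-x_1/\gamma$ plays the role of time.

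For \eqref{euler} itself the only result we know is \cite[Theorem 1]{ST}. When $n\ge3$ it assumes $\gamma>0$, $\varsigma>0$, and forces that are small in $H^{10+2\lfloor n/2\rfloor}(\R^n)$. Inviscid compressible waves in two dimensions were recently constructed by Ramadan and Walsh~\cite{RW}.

\subsection{Flattened reformulation}\label{s:flat}

Let $\Omega=\Omega[0]$, let $\Sigma=\Sigma[0]\simeq\R^d$, and let $\Lambda=(1-\Delta_x)^{1/2}$. For $(x,y)\in\Omega$ we define
\[
\bar\eta=\cE\eta=\frac yb\,e^{-(b-y)\Lambda}\eta,\quad\fF(x,y)=(x,y+\bar\eta),\quad J=1+\pd_n\bar\eta,\quad\nabla^\eta=\nabla-\frac{\nabla\bar\eta}{J}\pd_n.
\]
The new unknown is $U=(q,u,\eta)$, where $q=(H(\sigma)+\g z)\circ\fF$ and $u=w\circ\fF$. In flattened equations $\sigma$ stands for $H^{-1}(q-\g(y+\bar\eta))$, and $\St^\sigma_\eta$ is $\St^\sigma$ with $\nabla^\eta$ in place of $\nabla$. For small $U$, system \eqref{euler} is equivalent to
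\begin{equation}\label{flat}
\begin{cases}
(u-\gamma e_1)\cdot\nabla^\eta q-\g u_n+P'(\sigma)\nabla^\eta\cdot u=0&\text{in }\Omega,\\
\sigma(u-\gamma e_1)\cdot\nabla^\eta u+\sigma\nabla^\eta q-\nabla^\eta\cdot\St^\sigma_\eta u=\sigma\,\cG\circ\fF+\cF\circ\fF&\text{in }\Omega,\\
(\St^\sigma_\eta u-\cT\circ\fF)\cN=(P(\sigma)-\Pe+\varsigma\mathscr H(\eta))\cN&\text{on }\Sigma,\\
u\cdot\cN+\gamma\pd_1\eta=0&\text{on }\Sigma,\\
u=0&\text{on }\Sigma_0.
\end{cases}
\end{equation}

\subsection{Statement of main results}\label{s:main}

Fix a smooth partition of unity $\chi_j=\chi(x_1-j)$, $j\in\mathbb Z$, with $\chi\in C_c^\infty((-1,1))$. If $E$ is a Sobolev space on $\R^n$, $\Omega$, or $\Sigma$, we write
\[
\nm f_{\ell^pE}=\big\lVert(\nm{\chi_jf}_E)_{j\in\mathbb Z}\big\rVert_{\ell^p}.
\]
Thus $\ell^2H^t=H^t$, and $\ell^1H^t$ contains every $f$ with $\br{x_1}^\alpha f\in H^t$ for some $\alpha>1/2$. The data are measured by
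\[
\nm\cD_{\W^r_p}=\nm\cT_{\ell^pH^r(\R^n)}+\nm\cG_{\ell^pH^{r-1}(\R^n)}+\nm\cF_{\ell^pH^{r-1}(\R^n)}.
\]
We work in two regimes. In each, $(\gamma,\varsigma)$ ranges over a compact rectangle $\fP$, and $X^r$ is the space of triples $U$ with $u=0$ on $\Sigma_0$ and $\nm U_r<\infty$.

\emph{Regime I (surface tension may vanish).} Here $p=1$, $\fP\subset(0,\infty)\times[0,\infty)$, and
\begin{gather*}
|\eta|_r=\nm\eta_{H^r}+\nm\eta_{\ell^\infty H^{r+1/2}}+\sqrt\varsigma\,\nm\eta_{H^{r+1}}+\varsigma\nm\eta_{H^{r+3/2}},\\
\nm U_r=\nm q_{H^r}+\nm u_{H^{r+1}}+\nm u_{\ell^1W^{1,\infty}}+|\eta|_r.
\end{gather*}

\emph{Regime II (the speed may vanish).} Here $1<p\le2$ and $\fP\subset[0,\infty)\times(0,\infty)$. If $(n,p)=(3,2)$ we also require $\gamma>0$ on $\fP$. We fix $\varpi\in[8,\infty)$, with $2/\varpi<1/p-1/2$ if $p<2$, and set
\[
|\eta|_r=\nm{\nabla\eta}_{\ell^pH^{r+1/2}}+\nm\eta_{L^\varpi},\qquad\nm U_r=\nm{q-\g\eta}_{\ell^pH^r}+\nm u_{\ell^pH^{r+1}}+|\eta|_r.
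\]

\begin{mthm}[Well-posedness; proved in Section~\ref{s:concl}]\label{T1}
Let $\N\ni s\ge4+\lfloor n/2\rfloor$. In either regime there exist $\delta,\ep,C>0$ such that the following hold for all $(\gamma,\varsigma)\in\fP$ and all data with $\nm\cD_{\W^s_p}\le\ep$.
\begin{enumerate}
\item Existence and uniqueness: System \eqref{flat} has exactly one solution with $\nm U_s\le\delta$, and $\nm U_s\le C\nm\cD_{\W^s_p}$.
\item Eulerian form: The map $\fF$ is a $C^2$ diffeomorphism from $\overline\Omega$ onto $\overline{\Omega[\eta]}$, we have $C^{-1}\le\sigma\le C$, and $U$ yields a classical solution of \eqref{euler}.
\item Dependence on the data: The solutions generated by two such data $\cD,\cD'$ satisfy $\nm{U-U'}_{s-1}\le C\nm{\cD-\cD'}_{\W^{s-1}_p}$.
\item Dependence on the parameters: The map $(\gamma,\varsigma,\cD)\mapsto U$ is continuous into $H^{s-1}\times H^s\times H^{s-1}$ on bounded sets. This includes the limit $\varsigma\to0$ in regime I and the limit $\gamma\to0$ in regime II.
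\end{enumerate}
\end{mthm}

The restrictions on $p$ cannot be relaxed. To state this, call a solution of \eqref{euler} \emph{$\delta$-small} if $\eta\in C^2$, $\sigma\in C^1(\overline{\Omega[\eta]})$, $w\in C^2(\overline{\Omega[\eta]})\cap H^1(\Omega[\eta])$, and
\[
\nm\eta_{W^{1,\infty}}+\nm{\sigma-\varrho}_{L^\infty}+\nm w_{L^\infty}\le\delta.
\]
Write $x=(x_1,x')$ and $Q_R=\{|x_1|<R^2,\ |x'|<R\}$. Call the solution \emph{solitary} if
\begin{equation}\label{decay}
\int_{Q_R}\Big(\eta^2+\int_0^{b+\eta}(\sigma-\varrho)^2\,dz\Big)dx=o(R^2)\quad\text{as }R\to\infty.
\end{equation}
By Lemma~\ref{L:decay}, when $\gamma>0$ this weak decay condition holds for small solutions in the spaces of Theorem~\ref{T1} and in those of~\cite{ST}.

\begin{mthm}[Nonexistence; proved in Section~\ref{s:non}]\label{T2}
The following hold.
\begin{enumerate}
\item Let $n\ge3$, $\gamma>0$, and $\varsigma=0$. There exist $\delta>0$ and data $\cD_j\in C_c^\infty$ such that $\cD_j\to0$ in $\W^s_p$ for every $s$ and every $p>1$, and for no $j$ does \eqref{euler} have a $\delta$-small solitary solution.
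\item Let $n=3$, $\gamma=0$, and $\varsigma\ge0$. There exist $\delta>0$ and data $\cD_j\in C_c^\infty$ such that $\cD_j\to0$ in $\W^s_2$ for every $s$, and for no $j$ does \eqref{euler} have a $\delta$-small solution.
\end{enumerate}
\end{mthm}

In particular, \cite[Theorem 1]{ST} is false for $\varsigma=0$ and $n\ge3$, however much regularity is imposed on the data. Together the two theorems give a classification. Say that \eqref{euler} is \emph{solvable in $\ell^p$} if there is an $s$ such that, for every $\delta>0$, all sufficiently small data in $\W^s_p$ admit a $\delta$-small solution, which is solitary if $\gamma>0$.

\begin{mcor}[Classification; proved in Section~\ref{s:concl}]\label{C3}
Let $n\ge3$, $1\le p\le2$, and $(\gamma,\varsigma)\in[0,\infty)^2\setminus\{(0,0)\}$. If $\varsigma=0$, then \eqref{euler} is solvable in $\ell^p$ if and only if $p=1$. If $\varsigma>0$, then it is solvable in $\ell^p$ if and only if $(n,p,\gamma)\ne(3,2,0)$.
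\end{mcor}

Regime II with $p=2$ and $\gamma>0$ is the setting of~\cite{ST}. There Theorem~\ref{T1} lowers the regularity required of the forces from $H^{10+2\lfloor n/2\rfloor}$ to $H^{3+\lfloor n/2\rfloor}$. In two respects we obtain less than~\cite{ST}: our continuity statements are not in the top norm, and we assume smallness in $\W^s_p$ rather than in a fixed lower norm. We do not treat $n=2$, where~\cite{ST} already allows $\varsigma=0$. We also leave open the single case $\gamma=\varsigma=0$.

\subsection{Summary of strategy and layout of paper}\label{s:strat}

\textbf{The mechanism.} After the bulk unknowns are eliminated, the linearized surface equation has the form
\[
(v-\gamma e_1)\cdot\nabla\eta+\cM(\g\varrho_b-\varsigma\Delta)\eta=h,
\]
where $v$ is the horizontal velocity on the surface and $\cM$ is positive of order $-1$. If $\varsigma>0$ the equation is elliptic. If $\varsigma=0$ then short waves are hardly damped, and the flow steepens them by a factor that is exponential in $\int|\nabla v|\,dx_1$. This integral is controlled by the $\ell^1$ norm of the data and by no other $\ell^p$ norm.

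\textbf{Nonlinear analysis.} In Section~\ref{s:nl} we write \eqref{flat} as a linear system with frozen transport terms, in the manner used by Beir\~ao da Veiga~\cite{BdV} for fixed domains. At low frequencies we replace the kinematic condition by conservation of mass in vertical columns. The remaining terms lose no derivatives.

\textbf{Linear analysis.} Section~\ref{s:bulk} solves the bulk equations and Section~\ref{s:surf} solves the surface equation. In regime I there are two key points. First, $\ell^1$ data place $\eta$ in $L^2$, so quadratic terms are again in $\ell^1$. Second, the transport term $-\gamma\pd_1$ gains the half derivative of $\eta$ needed for the flattening, although only in $\ell^\infty$. That is enough, because this half derivative is always multiplied by a factor controlled in $\ell^1$.

\textbf{Nonexistence.} In Section~\ref{s:non} we choose data that drive a weak converging current along a long line and deposit a tiny narrow ridge upstream of it. A weighted version of the relative energy identity (see Feireisl, Jin, and Novotn\'y~\cite{FJN}) shows that any small solution must carry the ridge along the current, which squeezes it to a large height. That converging currents create sharp features on a viscous surface is well known; see Jeong and Moffatt~\cite{JM}.

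\textbf{Conclusion and appendix.} Section~\ref{s:concl} completes the proofs with a contraction argument. Appendix~\ref{s:app} collects tools.

\subsection{Conventions of notation}\label{s:not}

We write $u=(u_{\|},u_n)$ and $\gp=(\pd_1,\dots,\pd_d)$, and $\br a=(1+|a|^2)^{1/2}$. The variable $\xi=(\xi_1,\xi')$ is dual to $x$, with $\pd_j$ corresponding to $i\xi_j$. The $L^2$ pairing is $\br{\cdot,\cdot}$, and ${}_0H^1$ is the space of $H^1(\Omega)$ vector fields that vanish on $\Sigma_0$. Outside Section~\ref{s:non}, $s$ is as in Theorem~\ref{T1} and $r\in\{s-1,s\}$, so that $r>2+n/2$. Implicit constants may depend on $n$, $s$, $p$, $\varpi$, $\fP$, and the constitutive data, but not on $(\gamma,\varsigma)\in\fP$.

\section{Nonlinear analysis}\label{s:nl}

\subsection{The system with frozen transport terms}

Set $\St=\St^\varrho$ and $B=\g\varrho_b-\varsigma\Delta$. Let $\Pi=\pi(D)$, where $\pi\in C_c^\infty(B(0,2\rho_0);[0,1])$ is even and equals $1$ on $B(0,\rho_0)$. The radius $\rho_0$ is fixed in Lemma~\ref{L:symb}.

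Let $V$ be a vector field on $\Omega$ with $V_n=0$ on $\pd\Omega$. Write $v=V_{\|}|_\Sigma$ and $D_V=(V-\gamma e_1)\cdot\nabla$. We define
\begin{align*}
\cP_V(q,u)&=\big(\kappa D_Vq+\nabla\cdot(\varrho u),\ -\gamma\varrho\pd_1u+\varrho\nabla q-\nabla\cdot\St u,\ (\St u-\varrho q)e_n|_\Sigma\big),\\
\Theta(q,u)&=(1-\Pi)u_n|_\Sigma+\varrho_b^{-1}\Pi\,\gp\cdot\int_0^b(\gamma\kappa qe_1-\varrho u_{\|})\,dy.
\end{align*}
Our linear system is
\begin{equation}\label{lin}
\begin{cases}
\cP_V(q,u)+(0,0,B\eta\,e_n)=F,\\
\gamma\pd_1\eta+\Theta(q,u)-(1-\Pi)(v\cdot\nabla\eta)=h.
\end{cases}
\end{equation}
We measure the coefficient by $[V]=\nm V_{H^s}+\nm v_{H^{s+1/2}}$, to which we add $\nm V_{\ell^1L^\infty}+\nm v_{\ell^1W^{1,\infty}}$ in regime I. For integers $l\ge1$ let
\[
\X^l=H^l(\Omega)\times(H^{l+1}\cap{}_0H^1),\qquad\Y^l=H^l(\Omega)\times H^{l-1}(\Omega;\R^n)\times H^{l-1/2}(\Sigma;\R^n).
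\]
In regime I, $\cZ^l$ is the space of functions $h=\nabla\cdot G$ with $G\in\ell^1H^{l+3/2}(\Sigma)$. In regime II it is the space of functions
\[
h=\nabla\cdot G+\gamma\pd_1\Pi\phi\quad\text{with}\quad G\in\ell^pH^{l+3/2},\quad\phi\in L^\varpi,\quad\nabla\phi\in\ell^pL^2.
\]
Both carry the quotient norm. By Lemma~\ref{L:ql}, $\cZ^l\subset\ell^pH^{l+1/2}$, and $1-\Pi=\nabla\cdot\nabla\Delta^{-1}(1-\Pi)$ maps $\ell^pH^{l+1/2}$ into $\cZ^l$. Hence $\Theta:\ell^p\X^l\to\cZ^l$ is bounded.

Given a small $U\in X^s$, put $\mathfrak n=u_n-u_{\|}\cdot\gp\bar\eta$ and
\[
V(U)=\big(u_{\|},\ J^{-1}(\mathfrak n-\cE(\mathfrak n|_\Sigma))\big).
\]
This field is tangent to $\pd\Omega$ whether or not $U$ satisfies the kinematic condition. With $\mathbb A=\St^\sigma_\eta u-\cT\circ\fF$, we define $F(U,\cD)=(g,f,k)$ and $h(U)$ by
\begin{align*}
g={}&\varrho\nabla\cdot u-\kappa P'(\sigma)\nabla^\eta\cdot u,\\
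f={}&-\gamma\varrho\pd_1u+\varrho\nabla q-\nabla\cdot\St u-\sigma(u-\gamma e_1)\cdot\nabla^\eta u-\sigma\nabla^\eta q+\nabla^\eta\cdot\St^\sigma_\eta u+\sigma\,\cG\circ\fF+\cF\circ\fF,\\
k={}&\St ue_n-\mathbb A\cN-(\mathbb A\cN\cdot e_n)(\nabla\eta,0)\\
&+\big(P(\sigma)-\Pe-\varrho_b(q-\g\eta)+\varsigma(\mathscr H(\eta)-\Delta\eta)\big)e_n,\\
h={}&-\varrho_b^{-1}\Pi\,\gp\cdot\int_0^b\big(\gamma\phi_0e_1-(J\sigma-\varrho)u_{\|}\big)dy,\qquad\phi_0=J\sigma-\varrho-\kappa q-\pd_n(\varrho\bar\eta).
\end{align*}

\begin{lem}[Equivalence]\label{L:equiv}
If $\nm U_s$ is small enough, then $U$ solves \eqref{flat} if and only if it solves \eqref{lin} with $V=V(U)$, $F=F(U,\cD)$, and $h=h(U)$.
\end{lem}
\begin{proof}
The momentum equations of the two systems coincide. With $\mathfrak p=P(\sigma)-\Pe+\varsigma\mathscr H(\eta)$, the stress condition in \eqref{lin} reads $\mathbb A\cN+(\mathbb A\cN\cdot e_n)(\nabla\eta,0)=\mathfrak pe_n$. This is equivalent to $\mathbb A\cN=\mathfrak p\cN$.

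Let $\cK=u\cdot\cN+\gamma\pd_1\eta\in L^2(\Sigma)$ and $\mathcal Q=\gp\cdot\int_0^bJ\sigma(\gamma e_1-u_{\|})\,dy$. Let $\mathcal C$ be the left side of the first equation in \eqref{flat}. Since $\cE\cK=\cE(\mathfrak n|_\Sigma)+\gamma\pd_1\bar\eta$, we have $(u-\gamma e_1)\cdot\nabla^\eta=D_V+J^{-1}(\cE\cK)\pd_n$. The two remaining equations of \eqref{lin} therefore read
\begin{equation}\label{KQ}
\mathcal C=J^{-1}(\cE\cK)\pd_nq\quad\text{and}\quad(1-\Pi)\cK+\varrho_b^{-1}\Pi\mathcal Q=0.
\end{equation}
Next, $\nabla^\eta\cdot(\sigma(u-\gamma e_1))=\sigma\mathcal C/P'(\sigma)$, and $J\nabla^\eta\cdot Y=\gp\cdot(JY_{\|})+\pd_n(Y_n-Y_{\|}\cdot\gp\bar\eta)$ for any vector field $Y$. Integrating in $y$ gives
\[
\mathcal Q=\sigma|_\Sigma\,\cK-\int_0^b\frac{J\sigma}{P'(\sigma)}\,\mathcal C\,dy.
\]
Thus $\mathcal C=\cK=0$ implies \eqref{KQ}. Conversely, \eqref{KQ} implies $\nm{\mathcal Q-\varrho_b\cK}_{L^2}\ls\nm U_s\nm\cK_{L^2}$ and $\cK=\Pi(\cK-\varrho_b^{-1}\mathcal Q)$. So $\cK=0$, and then $\mathcal C=0$.
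\end{proof}

\subsection{Estimates of the nonlinearities}

\begin{prop}[Nonlinear estimates]\label{P:nl}
Let $U,U'\in X^s$ be small, let $U''\in X^s$, and write $V=V(U)$ and $V'=V(U')$. Then $[V]\ls\nm U_s$ and
\begin{gather}
\nm{F(U,\cD)}_{\ell^p\Y^s}+\nm{h(U)}_{\cZ^s}\ls\nm U_s^2+\nm\cD_{\W^s_p},\label{nl1}\\
\begin{split}
&\nm{F(U,\cD)-F(U',\cD')}_{\ell^p\Y^{s-1}}+\nm{h(U)-h(U')}_{\cZ^{s-1}}\\
&\qquad\ls(\nm U_s+\nm{U'}_s+\nm\cD_{\W^s_p})\nm{U-U'}_{s-1}+\nm{\cD-\cD'}_{\W^{s-1}_p},
\end{split}\label{nl2}\\
\nm{(V-V')\cdot\nabla q''}_{\ell^pH^{s-1}}+\nm{(v-v')\cdot\nabla\eta''}_{\ell^pH^{s-1/2}}\ls\nm{U-U'}_{s-1}\nm{U''}_s.\label{nl3}
\end{gather}
\end{prop}
\begin{proof}
Let $Z=(q,\bar\eta,\nabla\bar\eta)$. We write $A$ for any smooth function of $(y,Z)$ that vanishes at $Z=0$.

\textbf{Step 1}: Coefficients. In regime I, Lemma~\ref{L:ql} gives $\nm Z_{H^{r-1}}+\nm Z_{\ell^\infty H^r}\ls\nm U_r$. (Apply the lemma to $\sum_{|j|\le j_0}\chi_j\eta$ and let $j_0\to\infty$.) By the usual composition estimates, $A$ obeys the same bound. In regime II, splitting $\eta$ with $\Pi$ shows that
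\[
\nm Z_{H^r+W^{r,\infty}}+\nm Z_{L^\varpi}+\nm{\gp Z}_{\ell^pL^2}\ls\nm U_r,
\]
and so $\nm A_{H^r+W^{r,\infty}}\ls\nm U_r$. In both regimes, $A$ is a multiplier of $\ell^aH^l$ for $0\le l\le r$ and $1\le a\le\infty$, with norm $\ls\nm U_r$.

It follows that $\nm V_{H^r}+\nm v_{H^{r+1/2}}\ls\nm U_r$. The kernel of $e^{-t\Lambda}$ is nonnegative with integral $e^{-t}$, so $\cE$ is bounded on $\ell^1L^\infty$. Hence $[V]\ls\nm U_s$.

\textbf{Step 2}: Terms without data. The basic estimate is
\begin{equation}\label{Adu}
\nm{A\nabla u}_{\ell^pH^r}\ls\nm U_r^2.
\end{equation}
In regime II this follows from Step 1. In regime I, \eqref{moser} bounds the left side by
\[
\nm A_{\ell^\infty H^r}\nm{\nabla u}_{\ell^1L^\infty}+\nm A_{\ell^2L^\infty}\nm{\nabla u}_{H^r}.
\]

The function $g$ has the form $A\nabla u$. Apart from the data, $f$ is a sum of terms
\[
\nabla(A\nabla u),\quad A\nabla(A\nabla u),\quad A\nabla^2u,\quad A\nabla u,\quad A\nabla q,\quad u\nabla u,\quad Au\nabla u,
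\]
with smooth coefficients in $y$. The first two are controlled in $\ell^pH^{r-1}$ by \eqref{Adu}. For the others we use $H^{r-1}\cdot H^{r-1}\subset\ell^1H^{r-1}$ and, in regime II, Step 1.

Apart from the data, $k$ consists of three terms. The first is the trace of $A\nabla u$. The second is $P(\sigma)-\Pe-\varrho_b(q-\g\eta)$, which on $\Sigma$ is a smooth function of $q-\g\eta\in H^{r-1/2}(\Sigma)$ that vanishes to second order. It is therefore $O(\nm U_r^2)$ in $\ell^1H^{r-1/2}$. The third has the form $\varsigma A(\nabla\eta)\nabla^2\eta$, and \eqref{moser} bounds it in $\ell^1H^{r-1/2}$ by $\varsigma\nm{\nabla\eta}_{H^{r+1/2}}\nm{\nabla\eta}_{H^{r-1}}\ls\nm U_r^2$.

Finally, $J\sigma-\varrho$ has the form $A$, and $\phi_0$ is a smooth function of $(y,Z)$ that vanishes to second order at $Z=0$. So $(J\sigma-\varrho)u_{\|}$ is $O(\nm U_r^2)$ in $\ell^pL^2$. In regime I the same is true of $\phi_0$. In regime II, $\phi_0$ is $O(\nm U_r^2)$ in $L^\varpi$ and $\gp\phi_0=A\gp Z$ is $O(\nm U_r^2)$ in $\ell^pL^2$. Since $\Pi$ is smoothing, $\nm{h(U)}_{\cZ^r}\ls\nm U_r^2$.

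\textbf{Step 3}: Data terms. The map $\fF$ preserves $x$. The chain rule and Step 1 thus give $\nm{\cT\circ\fF}_{\ell^pH^l(\Omega)}\ls\nm\cT_{\ell^pH^l}$ for $l\le s$, and likewise for $\cG$ and $\cF$. With Step 2 for $r=s$, this proves \eqref{nl1}.

\textbf{Step 4}: Differences. Write $A(y,Z)-A(y,Z')=\tilde A(y,Z,Z')(Z-Z')$ with $\tilde A$ smooth. Then $\tilde A$ is a bounded multiplier of the spaces used above. So each estimate in Steps 1 and 2, with $r=s-1$, holds for differences with one factor $\nm U_r$ replaced by $\nm{U-U'}_r$. For the data terms we use
\[
\cT\circ\fF-\cT\circ\fF'=(\bar\eta-\bar\eta')\int_0^1(\pd_n\cT)\circ(t\fF+(1-t)\fF')\,dt.
\]
This proves \eqref{nl2}.

The first term in \eqref{nl3} is a product of two $H^{s-1}$ functions. In regime II the second is a product of two $H^{s-1/2}$ functions. In regime I, \eqref{moser} bounds the second by $\nm{v-v'}_{\ell^1L^\infty}\nm{\eta''}_{\ell^\infty H^{s+1/2}}+\nm{v-v'}_{H^{s-1/2}}\nm{\nabla\eta''}_{\ell^2L^\infty}$.
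\end{proof}

\section{Analysis of the linear equations in the bulk}\label{s:bulk}

In this section $V_n=0$ on $\pd\Omega$ and $\nm V_{H^s}$ is sufficiently small. Quasilocal operators are defined in Appendix~\ref{s:app}.

\subsection{Estimates and existence}

\begin{prop}[Solvability in the bulk]\label{P:bulk}
Let $1\le l\le s$, or let $V=0$ and $1\le l\le s+1$. For each $F\in\Y^l$ there is a unique $(q,u)\in\X^l$ with $\cP_V(q,u)=F$. The operator $\cP_V^{-1}:\Y^l\to\X^l$ is bounded and quasilocal, uniformly in $V$.
\end{prop}
\begin{proof}
For $N\ge0$, let $\cP_{V,N}$ be $\cP_V$ with $N+D_V$ in place of $D_V$. It is bounded from the Banach space $\X^l_V=\{(q,u)\in\X^l:D_Vq\in H^l\}$, with its graph norm, to $\Y^l$. Any solution in $\X^l$ with $F\in\Y^l$ belongs to $\X^l_V$. We first prove an estimate that is uniform in $N$.

\textbf{Step 1}: Weak solutions. Suppose that $q,D_Vq\in L^2$ and $u\in{}_0H^1$ satisfy $\kappa(N+D_V)q+\nabla\cdot(\varrho u)=g$ and
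\begin{equation}\label{weak}
\int_\Omega-\gamma\varrho\pd_1u\cdot\psi+\St u:\nabla\psi-q\nabla\cdot(\varrho\psi)=\br{\mathsf F,\psi}\quad\text{for all }\psi\in{}_0H^1.
\end{equation}
Taking $\psi=u$ and using Lemma~\ref{L:tools}(4), we find that
\begin{equation}\label{energy}
\int_\Omega\St u:\nabla u+N\kappa q^2=\br{\mathsf F,u}+\int_\Omega gq+\tfrac12\nabla\cdot(\kappa V)q^2.
\end{equation}
Taking $\psi$ with $\nabla\cdot(\varrho\psi)=q$, as in Lemma~\ref{L:tools}(2), gives $\nm q_{L^2}\ls\nm u_{H^1}+\nm{\mathsf F}_{({}_0H^1)^*}$. By Korn's inequality and the smallness of $V$,
\[
\nm q_{L^2}+\nm u_{H^1}\ls\nm g_{L^2}+\nm{\mathsf F}_{({}_0H^1)^*}.
\]

\textbf{Step 2}: Tangential derivatives. Let $(q,u)\in\X^l_V$ and $\cP_{V,N}(q,u)=F=(g,f,k)$. Put
\[
\mathfrak a_j=\sum_{|\alpha|\le l,\ \alpha_n\le j}\big(\nm{\pd^\alpha q}_{L^2}+\nm{\pd^\alpha u}_{H^1}\big),\qquad\mathfrak e=\nm F_{\Y^l}+\nm V_{H^s}\nm q_{H^l}.
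\]
Since $s>1+n/2$, we have $\nm{[\pd^\alpha,V]\cdot\nabla q}_{L^2}\ls\nm V_{H^s}\nm q_{H^l}$ for $|\alpha|\le l$. In particular $D_V\pd^\alpha q\in L^2$. If $\alpha_n=0$, then $\pd^\alpha(q,u)$ is a weak solution with source $\pd^\alpha g-\kappa[\pd^\alpha,V]\cdot\nabla q$ and with a functional of norm $\ls\nm f_{H^{l-1}}+\nm k_{H^{l-1/2}}$. Step 1 gives $\mathfrak a_0\ls\mathfrak e$.

\textbf{Step 3}: Normal derivatives. We use the device of Matsumura and Nishida~\cite{MN}, as in~\cite{ST}. With $\nu=2(1-1/n)\mu(\varrho)+\lambda(\varrho)>0$, the equations read
\begin{gather*}
\mu(\varrho)\pd_n^2u_{\|}=R_{\|},\qquad\nu\pd_n^2u_n=\varrho\pd_nq+R_n,\\
(N+D_V)q+P'(\varrho)\pd_nu_n=g/\kappa-P'(\varrho)\gp\cdot u_{\|}+\g u_n.
\end{gather*}
Here $R$ is a linear combination of $f$, $\gp q$, $\nabla u$, and $\gp\nabla u$, with smooth coefficients in $y$. Let $\alpha=\beta+e_n$ satisfy $|\alpha|\le l$ and $\alpha_n=j+1$. Apply $\pd^\beta$ to the second equation and $\pd^\alpha$ to the third, and eliminate $\pd^\alpha\pd_nu_n$. This gives
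\[
\nm{(N+D_V+\varrho P'(\varrho)/\nu)\pd^\alpha q}_{L^2}\ls\mathfrak a_j+\mathfrak e.
\]
Pairing with $\pd^\alpha q$ yields $\nm{\pd^\alpha q}_{L^2}\ls\mathfrak a_j+\mathfrak e$. The first two equations then give the same bound for $\pd^\beta\pd_n^2u$, so $\mathfrak a_{j+1}\ls\mathfrak a_j+\mathfrak e$. By induction and absorption, $\nm{(q,u)}_{\X^l}\ls\nm F_{\Y^l}$.

\textbf{Step 4}: Existence. Given $q\in H^l$, the last two components of the system determine $u$ by the Lax-Milgram lemma. Horizontal difference quotients and the formulas for $\pd_n^2u$ show that $\nm u_{H^{l+1}}\ls\nm q_{H^l}+\nm F_{\Y^l}$.

Next, extend $V$ and a given $\varphi\in H^l(\Omega)$ to $\R^n$, and let $\Phi_t$ be the flow of $V-\gamma e_1$. The standard transport estimate~\cite[Section 3.2]{BCD} gives $\nm{\varphi\circ\Phi_{-t}}_{H^l}\ls e^{Ct}\nm\varphi_{H^l}$. So for large $N$, the map $\varphi\mapsto\int_0^\infty e^{-Nt}\varphi\circ\Phi_{-t}\,dt$ is a right inverse of $N+D_V$ on $H^l(\Omega)$, with norm $O(1/N)$. The contraction principle now shows that $\cP_{V,N}$ is onto for large $N$. By Step 3 and the method of continuity on $\X^l_V$, it is an isomorphism for $N=0$ as well.

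\textbf{Step 5}: Quasilocality. Multiplication by $e^{i\epsilon x_1}$ preserves $\X^l_V$, and conjugating $D_V$ by it adds the term $i\epsilon(V_1-\gamma)$. Hence $e^{-i\epsilon x_1}\cP_Ve^{i\epsilon x_1}-\cP_V$ is $O(\epsilon)$ as an operator from $\X^l$ to $\Y^l$. The resolvent identity completes the proof.
\end{proof}

\subsection{The response to a surface pressure}

We define
\[
\cR_V\phi=\cP_V^{-1}(0,0,-\phi e_n),\qquad\cM_V=-\Theta\cR_V,\qquad\cM^\tau=(1-\tau)\cM_0+\tau\cM_V\quad(0\le\tau\le1).
\]
By interpolation, $\cR_V:H^{t-1/2}\to H^t\times H^{t+1}$ and $\cM_V:H^{t-1/2}\to H^{t+1/2}$ are bounded for real $t\in[1,s]$. If $(q,u)=\cR_V\phi$, then integrating the continuity equation in $y$ shows that
\begin{equation}\label{Mform}
\cM_V\phi=-u_n|_\Sigma-\varrho_b^{-1}\Pi\int_0^b\kappa V\cdot\nabla q\,dy.
\end{equation}
Writing $\cR_0\phi=(q_0[\phi],u_0[\phi])$, we also have
\begin{equation}\label{diff}
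(\cR_V-\cR_0)\phi=-\cP_V^{-1}(\kappa V\cdot\nabla q_0[\phi],0,0).
\end{equation}

\begin{lem}[Coercivity]\label{L:coer}
Let $t\in\{r-\frac12,r\}$. For $\phi\in H^{t-1/2}$ and $\eta\in H^{t+3/2}$ we have
\begin{align}
\br{\cM_V\phi,\Lambda^{2t}\phi}&\ge c\nm{\nabla\phi}^2_{H^{t-3/2}}-C\nm V_{H^s}\nm\phi^2_{H^{t-1/2}},\label{coer1}\\
\br{\cM^\tau(-\Delta\eta),\Lambda^{2t+2}\eta}&\ge c\nm\eta^2_{H^{t+3/2}}-C\nm\eta^2_{L^2}.\label{coer2}
\end{align}
\end{lem}
\begin{proof}
Let $(q,u)=\cR_V\phi$. Then $\Lambda^t(q,u)$ is a weak solution, as in Step 1 above, with $\br{\mathsf F,\psi}=-\br{\Lambda^t\phi,\psi_n|_\Sigma}$ and $g=-\kappa[\Lambda^t,V]\cdot\nabla q$. Lemma~\ref{L:prod}(3) gives $\nm g_{L^2}\ls\nm V_{H^s}\nm\phi_{H^{t-1/2}}$. From \eqref{energy}, \eqref{Mform}, and Korn's inequality we get
\[
\br{\cM_V\phi,\Lambda^{2t}\phi}\ge c\nm{\Lambda^tu}_{H^1}^2-C\nm V_{H^s}\nm\phi^2_{H^{t-1/2}}.
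\]
Now take in \eqref{weak} the fields with $\nabla\cdot(\varrho\psi)=0$ supplied by Lemma~\ref{L:tools}(3). This bounds $\Lambda^t\phi$ in the dual of $H^{1/2}\cap\dot H^{-1}$, that is, $\nm{\nabla\phi}_{H^{t-3/2}}\ls\nm{\Lambda^tu}_{H^1}$. So \eqref{coer1} holds.

For \eqref{coer2}, put $\phi=-\Delta\eta$, so that $\Lambda^{2t+2}\eta=\Lambda^{2t}\phi+\Lambda^{2t}\eta$. Apply \eqref{coer1} to $\cM_0$ and $\cM_V$. The remaining term is $O(\nm\eta_{H^{t+3/2}}\nm\eta_{H^{t-1/2}})$ and is absorbed by interpolation.
\end{proof}

The operators $\cR_0$ and $\cM_0=m(D)$ are Fourier multipliers. We set
\[
\omega(\xi)=-i\gamma\xi_1+m(\xi)B(\xi),\qquad B(\xi)=\g\varrho_b+\varsigma|\xi|^2.
\]

\begin{lem}[Symbols]\label{L:symb}
We have $|m|+|\pd_1m|\ls\br\xi^{-1}$ and $\operatorname{Re}m\gtrsim|\xi|^2\br\xi^{-3}$. Moreover, there is $\rho_0>0$ for which the following hold.
\begin{enumerate}
\item There is a Schwartz kernel $\mathsf K$, with values in $H^{s+1}(0,b)\times H^{s+2}(0,b)$, such that
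\begin{equation}\label{lowR}
\cR_0B\Pi\eta=(\g\Pi\eta,0)+\mathsf K*\nabla\Pi\eta.
\end{equation}
\item On $B(0,3\rho_0)$ the symbol $\omega$ is smooth, $\omega=-i\gamma\xi_1\varrho(0)/\varrho_b+O(|\xi|^2)$, and $|\omega|\gtrsim\gamma|\xi_1|+|\xi|^2$.
\item For $|\xi|\ge\rho_0$ we have $|\omega|\gtrsim B(\xi)\br\xi^{-1}$ and $|\pd_1\omega|\ls1+B(\xi)\br\xi^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
The upper bounds on $m$ express that $\cM_0:H^{1/2}\to H^{3/2}$ is bounded and quasilocal. The lower bound is \eqref{coer1} with $V=0$. Item (3) follows.

At a fixed frequency, $\cP_0$ is an ordinary differential operator
\[
\cP_0(\xi):H^{s+1}\times\{u\in H^{s+2}:u(0)=0\}\to H^{s+1}\times H^s\times\mathbb C^n
\]
that is polynomial in $\xi$. At $\xi=0$ it sends $(q,u)$ to
\[
\big((\varrho u_n)',\ \varrho q'e_n-(\mu u_{\|}',\nu u_n')',\ (\mu u_{\|}',\nu u_n'-\varrho q)(b)\big).
\]
This operator is inverted by solving for $u_n$, $u_{\|}$, and $q$ in turn. By a Neumann series, $\cP_0(\xi)^{-1}$ is smooth on a neighborhood of some ball $\overline{B(0,3\rho_0)}$. The symbol $(\hat q,\hat u)$ of $\cR_0$ equals $(1/\varrho_b,0)$ at $\xi=0$, which gives (1).

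Finally, the continuity equation yields
\[
\varrho_bm=-i\gamma\xi_1\int_0^b\kappa\hat q\,dy+i\xi\cdot\int_0^b\varrho\hat u_{\|}\,dy,
\]
and $\g\int_0^b\kappa=\varrho(0)-\varrho_b$. This gives the expansion in (2). Since $\operatorname{Re}\omega\gtrsim|\xi|^2$, we also get $\gamma|\xi_1|\ls|\omega|+|\xi|^2\ls|\omega|$.
\end{proof}

\section{Analysis of the linear equation for the free surface}\label{s:surf}

From now on $[V]$ is sufficiently small. In regime II the function $\Pi\eta$ need not lie in $L^2$, and we use \eqref{lowR} and \eqref{diff} to define $\cR_0B\Pi\eta$ and $\cR_VB\Pi\eta$. By the uniqueness in Proposition~\ref{P:bulk}, system \eqref{lin} for $U\in X^r$ is equivalent in both regimes to
\begin{equation}\label{reduced}
(q,u)=\cP_V^{-1}F+\cR_VB\eta,\qquad(\omega(D)+T)\eta=\Theta\cP_V^{-1}F-h,
\end{equation}
where
\[
T\eta=(\cM_V-\cM_0)B\eta+(1-\Pi)(v\cdot\nabla\eta).
\]

At the cost of one derivative, $T$ is a small perturbation:
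\begin{equation}\label{Tlow}
\nm{T\eta}_{\cZ^{r-1}}\ls[V]\,|\eta|_r.
\end{equation}
Indeed, $\nm{\nabla q_0[B\eta]}_{H^{r-1}}\ls|\eta|_r$, so
\begin{equation}\label{Vq}
\nm{V\cdot\nabla q_0[B\eta]}_{\ell^1H^{r-1}}\ls[V]\,|\eta|_r.
\end{equation}
By \eqref{diff}, this bounds the first term of $T$. The second is bounded as in the proof of \eqref{nl3}.

\subsection{The equation with constant coefficients}

\begin{lem}[Inversion of $\omega(D)$]\label{L:inv}
In regime I, if $h\in\cZ^{r-1}$ and $\eta=\omega(D)^{-1}h$, then
\begin{equation}\label{invI}
\nm\eta_{L^2}+\nm{\nabla\Pi\eta}_{\ell^1L^\infty}+\nm{(1-\Pi)B\eta}_{\ell^1H^{r-5/2}}\ls\nm h_{\cZ^{r-1}}.
\end{equation}
In regime II, $\omega(D)$ is an isomorphism from $\{\eta:|\eta|_l<\infty\}$ onto $\cZ^l$ for $l\in\{r-1,r\}$, uniformly on $\fP$.
\end{lem}
\begin{proof}
\textbf{Step 1}: Regime I. By Lemma~\ref{L:symb}(3), the symbol $(1-\pi)B/\omega$ and its $\xi_1$-derivative are $O(\br\xi^2)$. Lemma~\ref{L:ql} therefore bounds the last term in \eqref{invI}, and with it $\nm{(1-\Pi)\eta}_{L^2}$.

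Write $h=\nabla\cdot G$. Let $\Gamma(\xi')$ be the $L^1(dx_1)$ norm of the Fourier transform of $G$ in $x'$. By Minkowski's inequality, $\nm\Gamma_{L^2}\ls\nm G_{\ell^1L^2}$. On the support of $\pi$ we have $|\omega|\gtrsim|\xi_1|+|\xi|^2$ and $|\pd_1\omega|\ls1$. Hence
\begin{equation}\label{keyint}
\sup_{\xi'}\int_{|\xi|\le2\rho_0}\frac{|\xi|^2}{|\omega|^2}\,d\xi_1\ls1.
\end{equation}
Since $|\hat G|\ls\Gamma$, it follows that $\nm{\Pi\eta}_{L^2}\ls\nm\Gamma_{L^2}$.

The map $G\mapsto\nabla\Pi\eta$ has symbols $a=-\pi\xi_i\xi_j/\omega$. For fixed $\xi'\ne0$ we take $L^2$ norms in $\xi_1$. If $i=1$ or $j=1$, then $|a|\ls1$ and $|\pd_1a|\ls1+|\xi|/|\omega|$, so both norms are $O(1)$ by \eqref{keyint}. Otherwise
\[
|a|\ls\frac{|\xi'|^2}{|\xi_1|+|\xi'|^2}\quad\text{and}\quad|\pd_1a|\ls\frac{|\xi'|^2}{(|\xi_1|+|\xi'|^2)^2},
\]
so $\nm a_{L^2}\ls|\xi'|$ and $\nm{\pd_1a}_{L^2}\ls|\xi'|^{-1}$. In both cases Carlson's inequality $\nm{\check a}_{L^1}^2\ls\nm a_{L^2}\nm{\pd_1a}_{L^2}$ bounds the kernel of $a(\cdot,\xi')$ in $L^1(dx_1)$, uniformly in $\xi'$. Therefore
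\[
\nm{\nabla\Pi\eta}_{L^1_{x_1}L^\infty_{x'}}\ls\int_{|\xi'|\le2\rho_0}\Gamma\,d\xi'\ls\nm G_{\ell^1L^2}.
\]
For band-limited functions the norm on the left is equivalent to that of $\ell^1L^\infty$.

\textbf{Step 2}: Regime II. Now $\varsigma\gtrsim1$, so $(1-\pi)\omega$ and $(1-\pi)/\omega$ define quasilocal operators of orders $1$ and $-1$. This settles the high frequencies. By Lemma~\ref{L:symb}(2), $\omega(D)\Pi\eta$ is the sum of a multiple of $\gamma\pd_1\Pi\eta$ and the divergence of a Schwartz convolution of $\nabla\eta$, so it lies in $\cZ^l$. If $\omega(D)\eta=0$, then $\hat\eta$ is supported at the origin, and $\eta\in L^\varpi$ forces $\eta=0$.

It remains to bound the inverse at low frequencies. By Lemma~\ref{L:symb}(2), $|\xi^\alpha\pd^\alpha\omega|\ls|\omega|$ on the support of $\pi$. Thus the symbols $a=\pi\xi_i\xi_j/\omega$ and $a=\pi\gamma\xi_1/\omega$ satisfy $|\xi^\alpha\pd^\alpha a|\ls1$ for $\alpha\in\{0,1\}^d$. They are multipliers of $L^\varpi(\R^d)$ by the Marcinkiewicz theorem~\cite[Section 6.2]{Gra}. They are multipliers of $L^p_{x_1}L^2_{x'}$ by the Hilbert space valued Mikhlin theorem~\cite[Theorem 6.1.6]{BL}. This gives all the required bounds except
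\[
\nm{\Pi\omega(D)^{-1}\nabla\cdot G}_{L^\varpi}\ls\nm G_{L^p_{x_1}L^2_{x'}}.
\]
By the Hausdorff-Young and H\"older inequalities, this one holds if $\pi|\xi|/|\omega|$ is bounded in $L^{p_1}_{\xi_1}L^{p_2}_{\xi'}$, where $1/p_1=1/p-1/\varpi$ and $1/p_2=1/2-1/\varpi$.

We always have $|\xi|/|\omega|\ls|\xi|^{-1}$. If $p<2$, then $\nm{\pi|\xi|^{-1}}_{L^{p_2}_{\xi'}}\ls|\xi_1|^{-1/2-1/\varpi}$, which is locally in $L^{p_1}$ by the choice of $\varpi$. If $p=2$, then $p_1=p_2<3$, and $|\xi|^{-1}$ is locally in $L^{p_1}$ when $n\ge4$. If $(n,p)=(3,2)$, then $\gamma\gtrsim1$, and $|\xi|/|\omega|\ls(|\xi_1|+|\xi|^2)^{-1/2}$ is locally in $L^{p_1}(\R^2)$.
\end{proof}

\subsection{A priori estimates}

For $\tau\in[0,1]$ we consider the equation
\begin{equation}\label{homot}
(\omega(D)+\tau T)\eta=h.
\end{equation}

\begin{prop}[Estimates uniform in the surface tension]\label{P:I}
In regime I, let $\eta$ solve \eqref{homot}, with $|\eta|_r<\infty$ and $\eta\in H^{r+1}$. Then
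\[
|\eta|_r+\nm{\nabla\Pi\eta}_{\ell^1L^\infty}+\nm{(1-\Pi)B\eta}_{\ell^1H^{r-5/2}}\ls\mathfrak h,
\]
where $\mathfrak h=\nm h_{\cZ^{r-1}}+\min\{\nm h_{\ell^1H^{r+1/2}},\ \varsigma^{-1/2}\nm h_{H^{r+1/2}}\}$.
\end{prop}
\begin{proof}
\textbf{Step 1}: Low norms. By \eqref{invI} and \eqref{Tlow},
\begin{equation}\label{lowI}
\nm\eta_{L^2}+\nm{\nabla\Pi\eta}_{\ell^1L^\infty}+\nm{(1-\Pi)B\eta}_{\ell^1H^{r-5/2}}\ls\mathfrak h+[V]\,|\eta|_r.
\end{equation}

\textbf{Step 2}: The equation at top order. Put $\theta=\Lambda^{r+1/2}\eta\in H^{1/2}$. By Lemma~\ref{L:ql}, $\nm\theta_{\ell^\infty L^2}\asymp\nm\eta_{\ell^\infty H^{r+1/2}}$. We treat the gravitational part of $\cM_VB$ as a perturbation of $\cM_0$, but not the capillary part. Thus we write
\begin{equation}\label{theta}
(\tau v-\gamma e_1)\cdot\nabla\theta+\g\varrho_bm(D)\theta+\varsigma\Lambda^{r+1/2}\cM^\tau(-\Delta\eta)=\Lambda^{r+1/2}h+\tau R,
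\end{equation}
where
\[
R=\Lambda^{r+1/2}\big(\Pi(v\cdot\nabla\eta)-\g\varrho_b(\cM_V-\cM_0)\eta\big)-[\Lambda^{r+1/2},v]\cdot\nabla\eta.
\]
We claim that $\nm R_{\ell^1L^2}\ls[V]\,|\eta|_r$. For the first term this follows from $\nm{v\cdot\nabla\eta}_{\ell^1L^2}\ls[V]\,|\eta|_r$, and for the commutator it is Lemma~\ref{L:prod}(1). For the middle term, $\cR_0$ is quasilocal at level $r+1$, so \eqref{moser} gives
\[
\nm{V\cdot\nabla q_0[\eta]}_{\ell^1H^r}\ls\nm V_{\ell^1L^\infty}\nm\eta_{\ell^\infty H^{r+1/2}}+\nm V_{H^r}\nm\eta_{H^r}.
\]
The claim now follows from \eqref{diff} and Proposition~\ref{P:bulk}.

We will pair \eqref{theta} with $W\theta$, where $W=W(x_1)$ is smooth with bounded derivatives, and with $\varsigma\Lambda\theta$. Note that $\nm\theta_{\ell^\infty L^2}$, $\sqrt\varsigma\nm\theta_{L^2}$, and $\varsigma\nm{\Lambda\theta}_{L^2}$ are all $\ls|\eta|_r$. So each time the right side of \eqref{theta} contributes $O(\mathfrak b)$, where
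\[
\mathfrak b=\mathfrak h\,|\eta|_r+[V]\,|\eta|_r^2+\nm\eta_{L^2}^2.
\]
Also $\br{v\cdot\nabla\theta,W\theta}=-\frac12\int\nabla\cdot(Wv)\theta^2$ for $\theta\in H^{1/2}$, by density. This term is $O(\nm v_{\ell^1W^{1,\infty}}\nm\theta^2_{\ell^\infty L^2})=O(\mathfrak b)$.

\textbf{Step 3}: Dissipation. Take $W=1$. The $\gamma$ term vanishes. The lower bound on $\operatorname{Re}m$ and \eqref{coer2} with $t=r-\frac12$ give
\begin{equation}\label{diss}
\nm\eta_{H^r}^2+\varsigma\nm\eta_{H^{r+1}}^2\ls\mathfrak b.
\end{equation}

\textbf{Step 4}: The extra half derivative. Take $W=W_0(x_1-j)$, where $W_0$ is bounded and nondecreasing, $W_0'\in C_c^\infty$, and $W_0'\ge1$ on $[-1,1]$. The $\gamma$ term is now $\frac\gamma2\int W'\theta^2$. For the two nonlocal terms we need no sign. Since $W$ is a multiplier of $H^{\pm1/2}$, they are bounded by
\[
\nm{m(D)\theta}_{H^{1/2}}\nm\theta_{H^{-1/2}}+\varsigma\nm{\cM^\tau\Delta\eta}_{H^r}\nm\theta_{H^{1/2}}\ls\nm\eta_{H^r}^2+\varsigma\nm\eta^2_{H^{r+1}}.
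\]
Using \eqref{diss} and taking the supremum over $j$, we obtain $\nm\eta^2_{\ell^\infty H^{r+1/2}}\ls\mathfrak b$.

\textbf{Step 5}: The capillary gain. If $\varsigma>0$, then $\theta\in H^1$ and we may pair \eqref{theta} with $\varsigma\Lambda\theta$. The $\gamma$ term vanishes and the gravitational term is nonnegative. By Lemma~\ref{L:prod}(2), $\varsigma|\br{v\cdot\nabla\theta,\Lambda\theta}|\ls[V]\,\varsigma\nm\eta^2_{H^{r+1}}$. So \eqref{coer2} with $t=r$ gives $\varsigma^2\nm\eta^2_{H^{r+3/2}}\ls\mathfrak b$.

Steps 3 to 5 show that $|\eta|_r^2\ls\mathfrak b$. We insert \eqref{lowI} and absorb the terms containing $[V]$.
\end{proof}

\begin{prop}[Estimates uniform in the speed]\label{P:II}
In regime II, $T$ is bounded from $\{\eta:|\eta|_r<\infty\}$ to $\cZ^r$. Every solution of \eqref{homot} in the former space obeys $|\eta|_r\ls\nm h_{\cZ^r}$.
\end{prop}
\begin{proof}
Let $\eta_{\mathrm H}=(1-\Pi)\eta\in\ell^pH^{r+3/2}$. The operators $\cM_VB$ and $\cM_0B$ map $\ell^pH^{r+3/2}$ into $\cZ^r$. By \eqref{lowR}, \eqref{diff}, and \eqref{moser},
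\[
\nm{(\cM_V-\cM_0)B\Pi\eta}_{\cZ^r}+\nm{(1-\Pi)(v\cdot\nabla\eta)}_{\cZ^r}\ls[V]\,|\eta|_r.
\]
So $T$ is bounded. Lemma~\ref{L:inv} and \eqref{Tlow} give $|\eta|_{r-1}\ls\nm h_{\cZ^r}+[V]\,|\eta|_r$.

Now consider the quasilocal operator $\mathcal A=N-\gamma\pd_1+\cM^\tau B:H^{r+3/2}\to H^{r+1/2}$. For a large fixed $N$, \eqref{coer2} and interpolation give $\br{\mathcal A\zeta,\Lambda^{2r+2}\zeta}\gtrsim\nm\zeta^2_{H^{r+3/2}}$. By the Lax-Milgram lemma $\mathcal A$ is invertible, and its inverse is quasilocal. Equation \eqref{homot} says that
\[
\mathcal A\eta_{\mathrm H}=N\eta_{\mathrm H}+h-\omega(D)\Pi\eta-\tau(\cM_V-\cM_0)B\Pi\eta-\tau(1-\Pi)(v\cdot\nabla\eta).
\]
Hence $\nm{\eta_{\mathrm H}}_{\ell^pH^{r+3/2}}\ls\nm h_{\cZ^r}+|\eta|_{r-1}+[V]\,|\eta|_r$. Since $|\eta|_r\ls|\eta|_{r-1}+\nm{\eta_{\mathrm H}}_{\ell^pH^{r+3/2}}$, we conclude by absorption.
\end{proof}

\subsection{Synthesis of linear analysis}

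\begin{thm}[Solvability of the linear system]\label{T:lin}
In either regime the following hold when $[V]$ is small.
\begin{enumerate}
\item If $U\in X^s$ solves \eqref{lin}, then $\nm U_{s-1}\ls\nm F_{\ell^p\Y^{s-1}}+\nm h_{\cZ^{s-1}}$.
\item For all $(F,h)\in\ell^p\Y^s\times\cZ^s$, system \eqref{lin} has a unique solution $U\in X^s$, and $\nm U_s\ls\nm F_{\ell^p\Y^s}+\nm h_{\cZ^s}$.
\end{enumerate}
\end{thm}
\begin{proof}
\textbf{Step 1}: Estimates. Let $U\in X^r$ solve \eqref{lin}, and in regime I assume $\eta\in H^{r+1}$. This assumption holds if $\varsigma>0$, and also if $r=s-1$ and $U\in X^s$. Let $\mathfrak d=\nm F_{\ell^p\Y^r}+\nm h_{\cZ^r}$. The right side of the second equation in \eqref{reduced} is $O(\mathfrak d)$ in $\cZ^r$, so Propositions~\ref{P:I} and~\ref{P:II} bound $\eta$.

The first equation in \eqref{reduced} then bounds $(q,u)$ in $\X^r$ in regime I, and $(q-\g\eta,u)$ in $\ell^p\X^r$ in regime II. It remains to bound $u$ in $\ell^1W^{1,\infty}$ in regime I. We write
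\[
(q,u)=\cP_V^{-1}\big(F-(\kappa V\cdot\nabla q_0[B\eta],0,0)\big)+\cR_0(1-\Pi)B\eta+\cR_0B\Pi\eta.
\]
By \eqref{Vq} and Proposition~\ref{P:I}, the first two terms are $O(\mathfrak d)$ in $\ell^1\X^{r-2}$. Their velocities thus lie in $\ell^1H^{r-1}\subset\ell^1W^{1,\infty}$. The velocity of the third term is controlled by \eqref{lowR} and $\nm{\nabla\Pi\eta}_{\ell^1L^\infty}$. So $\nm U_r\ls\mathfrak d$. This proves the first item and uniqueness.

\textbf{Step 2}: Existence for $\varsigma>0$. In regime II, Lemma~\ref{L:inv}, Proposition~\ref{P:II}, and the method of continuity show that $\omega(D)+T$ is onto $\cZ^s$.

In regime I let $\tilde\cZ=\cZ^{s-1}\cap H^{s+1/2}$, and allow constants to depend on $\varsigma$ for the moment. Then $|\eta|_s\asymp\nm\eta_{H^{s+3/2}}$. The operator $\omega(D)^{-1}:\tilde\cZ\to H^{s+3/2}$ is bounded by Lemmas~\ref{L:symb} and~\ref{L:inv}, and $T:H^{s+3/2}\to\tilde\cZ$ is bounded by \eqref{Tlow}. If $\varphi+\tau T\omega(D)^{-1}\varphi=h$ in $\tilde\cZ$, then Proposition~\ref{P:I} gives $\nm{\omega(D)^{-1}\varphi}_{H^{s+3/2}}\ls\nm h_{\tilde\cZ}$, whence $\nm\varphi_{\tilde\cZ}\ls\nm h_{\tilde\cZ}$. By the method of continuity, $I+T\omega(D)^{-1}$ is onto $\tilde\cZ\supset\cZ^s$.

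In both regimes \eqref{reduced} now yields a solution. By Step 1 it obeys the stated bound, uniformly in $\varsigma$.

\textbf{Step 3}: Existence for $\varsigma=0$. Solve the system with the same $V$, $F$, and $h$ for $\varsigma>0$, and let $\varsigma\to0$. Along a subsequence the solutions converge weakly in $H^s\times H^{s+1}\times H^s$, and $\varsigma\Delta\eta\to0$ in $H^{s-2}$. The limit solves \eqref{lin} with $\varsigma=0$. It inherits the bound by lower semicontinuity on each slab.
\end{proof}

\section{Analysis of obstructions to existence}\label{s:non}

In this section we work in the Eulerian domain, and $q=H(\sigma)-H(\varrho)$. If $\delta$ is small and $\nm\eta_{W^{1,\infty}}\le\delta$, then the map $(x,y)\mapsto(x,y(1+\eta/b))$ is close to the identity in the Lipschitz sense. Consequently Lemma~\ref{L:tools}(1) and the trace inequality hold in $\Omega[\eta]$ with uniform constants.

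\subsection{The decay condition}

\begin{lem}[Finite energy waves are solitary]\label{L:decay}
Let $\gamma>0$ and let $\delta$ be small. Suppose that a $\delta$-small solution satisfies $q-\g\eta\in H^1(\Omega[\eta])$, $\nabla\eta\in L^2$, and $\eta\in L^\varpi$ for some $\varpi\in[8,\infty)$. Then \eqref{decay} holds.
\end{lem}
\begin{proof}
Let $\mathsf m=\int_0^{b+\eta}\sigma\,dz-\int_0^b\varrho\,dz$. Since $\sigma=\varrho(z-\eta)+O(|q-\g\eta|)$, the difference $\mathsf m-\int_{-\eta}^0\varrho\,dz$ lies in $L^2$. So it suffices to prove $\nm{\mathsf m}_{L^2(Q_R)}=o(R)$.

We have $\mathsf m\in L^2+L^\varpi$ and $\nabla\mathsf m\in L^2$. Conservation of mass gives $\gamma\pd_1\mathsf m=\gp\cdot\int_0^{b+\eta}\sigma w_{\|}\,dz\in\dot H^{-1}$. By Lemma~\ref{L:tools}(5), $\hat{\mathsf m}$ is locally integrable and
\[
\mathsf e^2:=\int(|\xi_1|+|\xi|^2)|\hat{\mathsf m}|^2\,d\xi<\infty.
\]
Split $\mathsf m$ at $|\xi_1|+|\xi|^2=R^{-2}$. The high part is $O(R\mathsf e)$ in $L^2$. By Cauchy-Schwarz the low part is $O(R^{-(d-1)/2}\mathsf e)$ in $L^\infty$, while $|Q_R|\asymp R^{d+1}$. Hence $\nm{\mathsf m}_{L^2(Q_R)}\ls R\mathsf e$. Removing the frequencies $|\xi|>\epsilon$ changes $\mathsf m$ by an $L^2$ function and makes $\mathsf e$ as small as we please. This improves $O(R)$ to $o(R)$.
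\end{proof}

The hypotheses of the lemma hold for small solutions in $X^s$. They also hold in the class of~\cite{ST}, by~\cite[Proposition B.4 and Remark B.3]{ST}.

\subsection{Waves without surface tension}

\begin{proof}[Proof of Theorem~\ref{T2}(1)]
We first choose $\delta$ small, in terms of $n$, $\gamma$, and the constitutive data. Then we let $\ep\to0$, with
\[
L=\ep^{-1}\log^2\ep,\qquad K=\ep^{-4},\qquad a=e^{-\ep L/2}.
\]
Note that $a$ tends to zero faster than any power of $\ep$. Constants denoted $C$ do not depend on $\delta$ or $\ep$, and constants denoted $C_\delta$ do not depend on $\ep$. We write $t=-x_1/\gamma$, so that $\pd_t=-\gamma\pd_1$, and $x'=(x_2,x'')$. The variable $x''$ is absent if $n=3$.

\textbf{Step 1}: The data. Choose smooth, compactly supported functions as follows.
\begin{itemize}
\item $\varphi_0(x_2)=x_2$ on $[-1,1]$, and $\varphi_0'\le1$ everywhere.
\item $0\le\vartheta(x'')\le1$, and $\vartheta=1$ on $[-1,1]^{n-3}$.
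\item $0\le\zeta(z)\le1$, $\zeta=1$ for $|z-b|\le\delta$, and $\zeta=0$ for $|z-b|\ge2\delta$.
\item $\alpha_0(t)$ is supported in $(0,1)$ and has integral $1$.
\item $0\le\alpha(t)\le1$ is supported in $(1,L)$, equals $1$ on $[2,L-1]$, and has derivatives bounded independently of $L$.
\end{itemize}
With $\mathfrak m(z)=\int_b^z\varrho$, we set
\begin{gather*}
Y=-\ep\alpha(t)\varphi_0(x_2)\vartheta(x''),\qquad S=aK^{-1}\alpha_0(t)\varphi_0(Kx_2)\vartheta(x''),\\
\psi=(Y\mathfrak m(z)-S)\zeta(z),\qquad w_*=\varrho^{-1}(\pd_z\psi\,e_2-\pd_2\psi\,e_n).
\end{gather*}
Here $Y$ is the converging current and $S$ deposits the ridge. We have $\nabla\cdot(\varrho w_*)=0$ and $w_*=0$ near $\Sigma_0$. On the support of $\zeta$ we have $|\mathfrak m|\le C\delta$, and $\nabla\cdot w_*=-\varrho'(w_*\cdot e_n)/\varrho$. So for small $\ep$,
\begin{equation}\label{wstar}
|\nabla w_*|\le C_\delta\ep\quad\text{and}\quad|\nabla\cdot w_*|\le C\delta\ep.
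\end{equation}
The data are
\[
\cT=\St^\varrho w_*,\qquad\cG=(w_*-\gamma e_1)\cdot\nabla w_*,\qquad\cF=-\nabla\cdot\St^\varrho w_*.
\]
They are smooth and compactly supported. Their $\W^s_p$ norm is $O(\ep L^{1/p}+aK^{s+2})$, which tends to zero for all $s$ and all $p>1$.

Suppose, for a contradiction, that $(\sigma,w,\eta)$ is a $\delta$-small solitary solution. Let $\tilde w=w-w_*$ and $M=\mathfrak m(b+\eta)$. On $\Sigma[\eta]$ we have $\varrho w_*\cdot\cN=-\pd_2[\psi(x,b+\eta(x))]=-\pd_2(YM-S)$. The kinematic condition therefore becomes
\begin{equation}\label{Meq}
\pd_tM+\pd_2(YM)=\pd_2S+\varrho\,\tilde w\cdot\cN\quad\text{on }\R^d.
\end{equation}

\textbf{Step 2}: The relative energy identity. Let
\[
\mathfrak p=P(\sigma)-P(\varrho),\quad E=\sigma q-\mathfrak p,\quad e=\tfrac12\sigma|\tilde w|^2+E,\quad\mathbb B=\St^\sigma w-\St^\varrho w_*.
\]
Since $E=\int_\varrho^\sigma(H(\varrho_1)-H(\varrho))\,d\varrho_1$, we have $E\asymp(\sigma-\varrho)^2$. By our choice of data,
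\begin{equation}\label{relmom}
\sigma(w-\gamma e_1)\cdot\nabla\tilde w+\sigma\tilde w\cdot\nabla w_*+\sigma\nabla q=\nabla\cdot\mathbb B,
\end{equation}
and $\mathbb B\cN=(P(\sigma)-\Pe)\cN$ on $\Sigma[\eta]$.

The continuity equation gives $\sigma(w-\gamma e_1)\cdot\nabla q=\nabla\cdot(\sigma q(w-\gamma e_1))$. Next, $\sigma\nabla q=\nabla\mathfrak p-(\sigma-\varrho)\varrho^{-1}\nabla P(\varrho)$ and $(w_*-\gamma e_1)\cdot\nabla\varrho=-\varrho\nabla\cdot w_*$, so
\[
\sigma(w_*-\gamma e_1)\cdot\nabla q=\nabla\cdot(\mathfrak p(w_*-\gamma e_1))-\big(\mathfrak p-P'(\varrho)(\sigma-\varrho)\big)\nabla\cdot w_*.
\]
Subtracting these two identities gives a formula for $\sigma\tilde w\cdot\nabla q$. Multiplying \eqref{relmom} by $\tilde w$, we then obtain
\begin{multline}\label{relen}
\nabla\cdot\big(e(w-\gamma e_1)+\mathfrak p\tilde w-\mathbb B\tilde w\big)+\St^\sigma\tilde w:\nabla\tilde w\\
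=-\sigma(\tilde w\cdot\nabla w_*)\cdot\tilde w-(\St^\sigma-\St^\varrho)w_*:\nabla\tilde w-\big(\mathfrak p-P'(\varrho)(\sigma-\varrho)\big)\nabla\cdot w_*.
\end{multline}

The flux in \eqref{relen} through $\Sigma_0$ vanishes. Its product with $\cN$ on $\Sigma[\eta]$ is
\[
(\Pe-P(\varrho))\,\tilde w\cdot\cN=\g M\,\tilde w\cdot\cN.
\]
Let $\Xi=\g\int_b^{b+\eta}\mathfrak m\,dz$, regarded as a function of $M$. Then $\Xi'=\g M/\varrho(b+\eta)$, and \eqref{Meq} gives
\begin{equation}\label{surfen}
\g M\,\tilde w\cdot\cN=\pd_t\Xi+\pd_2(Y\Xi)+(M\Xi'-\Xi)\pd_2Y-\Xi'\pd_2S.
\end{equation}
Both $\Xi$ and $M\Xi'-\Xi$ equal $\frac12\g\varrho_b\eta^2(1+O(\delta))$. So $0\le M\Xi'-\Xi\le\frac54\Xi$ if $\delta$ is small.

\textbf{Step 3}: A weighted estimate. Let $\beta\in C_c^\infty(\R;[0,1])$ equal $1$ on $[-L,L]$, and put
\[
W(t)=\exp\Big(-\tfrac32\ep\int_0^t\beta\Big).
\]
We multiply \eqref{relen} by $W\chi_R$ and integrate, using \eqref{surfen}. Here $\chi_R(x)$ is a cutoff that equals $1$ on $Q_R$ and is supported in $Q_{2R}$, with $|\pd_1\chi_R|\ls R^{-2}$ and $|\nabla\chi_R|\ls R^{-1}$.

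Let $I_R$ be the integral in \eqref{decay}. For large $R$, the terms containing derivatives of $\chi_R$ are bounded by a multiple, independent of $R$, of
\[
R^{-2}I_{2R}+R^{-1}I_{2R}^{1/2}\nm w_{L^2}+R^{-1}\nm w_{H^1}^2.
\]
This tends to zero as $R\to\infty$. We estimate the other terms pointwise, omitting the factor $W\chi_R$.

On the surface, $\pd_2Y\ge-\ep\beta$, so the integrand is at least
\[
\big(\tfrac32-\tfrac54\big)\ep\beta\Xi-|\Xi'||\pd_2S|\ge\tfrac18\ep\beta\Xi-C\ep^{-1}|\pd_2S|^2.
\]
In the bulk, $\pd_1W=\frac{3\ep}{2\gamma}\beta W$. The convective flux thus contributes $\frac{3\ep}{2\gamma}\beta e(\gamma-w_1)\ge\ep\beta E$, provided $\delta\le\gamma/3$. We also have $|\mathfrak p|\le CE^{1/2}$, $|\mathfrak p-P'(\varrho)(\sigma-\varrho)|\le CE$, and $|(\St^\sigma-\St^\varrho)w_*|\le C_\delta\ep E^{1/2}$. By \eqref{wstar}, the remaining flux terms and the right side of \eqref{relen} are at most
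\[
C\delta\ep\beta E+C_\delta\ep\beta\big(E^{1/2}+|\tilde w|\big)\big(|\tilde w|+|\nabla\tilde w|\big)\le\tfrac12\ep\beta E+C_\delta\ep\big(|\tilde w|^2+|\nabla\tilde w|^2\big),
\]
once $\delta$ is small. This fixes $\delta$, and implicit constants may depend on it from now on.

Let $R\to\infty$. Korn's inequality for $W^{1/2}\tilde w$ applies because $|\nabla W|\le C\ep W$, and for small $\ep$ it absorbs the last term above. We conclude that
\begin{equation}\label{west}
\nm{W^{1/2}\tilde w}^2_{H^1(\Omega[\eta])}+\ep\int_{\R^d}\beta WM^2\ls\ep^{-1}\int_{\R^d}W|\pd_2S|^2\ls\frac{a^2}{\ep K}.
\end{equation}

\textbf{Step 4}: Concentration of the ridge. Let $\Gamma(t)=\ep\int_{-\infty}^t\alpha$. Then $\Gamma=0$ for $t\le1$, and $\Gamma\ge\ep(t-3)$ on $[0,L]$. Take $0\le\varphi\in C_c^\infty((-1,1))$ with integral $1$, and set
\[
\Psi=\varphi(Ke^{\Gamma(t)}x_2)\prod_{i=3}^{n-1}\varphi(x_i),\qquad I(t)=\int_{\R^{n-2}}M\Psi\,dx'.
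\]
On the support of $\Psi$ we have $Y=-\Gamma'(t)x_2$ and $\pd_2S=a\alpha_0(t)$. Hence $\pd_t\Psi+Y\pd_2\Psi=0$, and \eqref{Meq} gives, for $t_0\le0$,
\begin{equation}\label{Ieq}
I(L)=I(t_0)+\frac aK+\int_{t_0}^L\int_{\R^{n-2}}\varrho\,\tilde w\cdot\cN\,\Psi\,dx'\,dt.
\end{equation}
By \eqref{west} and Cauchy-Schwarz, there is $t_0\in[-L,-L+1]$ with
\[
|I(t_0)|\ls\ep^{-1}e^{-3\ep L/4}\,a/K=o(a/K).
\]

Since $H^{1/2}(\R)\subset L^8(\R)$, the trace of $W^{1/2}\tilde w$ is bounded in $L^2_{t,x''}L^8_{x_2}$ by its $H^1$ norm. On $[-L,L]$ we have
\[
W^{-1/2}\nm\Psi_{L^2_{x''}L^{8/7}_{x_2}}\ls e^{3\ep t/4}(Ke^{\Gamma(t)})^{-7/8}\ls K^{-7/8}e^{-\ep|t|/8}.
\]
By \eqref{west}, the last term in \eqref{Ieq} is therefore bounded by a multiple of
\[
K^{-7/8}\ep^{-1/2}\cdot a(\ep K)^{-1/2}=\ep^{1/2}a/K.
\]
Thus $I(L)\ge a/(2K)$ for small $\ep$. On the other hand, $M$ is bounded, so $|I(L)|\ls(Ke^{\Gamma(L)})^{-1}\ls K^{-1}e^{-\ep L}$. It follows that $e^{\ep L/2}=ae^{\ep L}\ls1$. This is false for small $\ep$, because $\ep L=\log^2\ep$.
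\end{proof}

\subsection{Stationary waves in three dimensions}

\begin{proof}[Proof of Theorem~\ref{T2}(2)]
Let $\varphi\in C_c^\infty(\R;[0,1])$ equal $1$ near the origin, and put $\Phi_j(x)=\varphi(j^{-1}\log\br x)$ on $\R^2$. Then $\Phi_j(0)=1$, $\Phi_j\to1$ pointwise, and $\nm{\nabla\Phi_j}_{H^s}\ls_sj^{-1/2}$. Take $\cT=0$, $\cF=0$, and $\cG=\zeta(z)(\nabla\Phi_j,0)$, where $\zeta\in C_c^\infty$ equals $1$ on $[0,b+1]$. A $\delta$-small solution satisfies
\[
\nabla\cdot\Big(\sigma w\big(\tfrac12|w|^2+q-\Phi_j\big)-(\St^\sigma w)w\Big)+\St^\sigma w:\nabla w=0.
\]
The flux through $\pd\Omega[\eta]$ vanishes, since $w\cdot\cN=0$ and $(\St^\sigma w)\cN$ is parallel to $\cN$ on the top. Multiplying by $\Phi_l$ and integrating gives $\int\Phi_l\,\St^\sigma w:\nabla w\ls\nm{\nabla\Phi_l}_{L^2}\nm w_{H^1}$. Letting $l\to\infty$ and using Korn's inequality, we find $w=0$. The momentum equation then says that $q-\Phi_j$ is constant. So $q$ has oscillation $1$, which contradicts $|q|\le C\delta$ if $\delta$ is small.
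\end{proof}

\section{Conclusion}\label{s:concl}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\mathcal B=\{U\in X^s:\nm U_s\le\delta\}$, with the metric of $X^{s-1}$. It is complete, because $\nm\cdot_s$ is lower semicontinuous under local convergence. For $U\in\mathcal B$, let $\Phi(U)$ be the solution of \eqref{lin} with $V=V(U)$, $F=F(U,\cD)$, and $h=h(U)$. If $\delta$ is small, then Proposition~\ref{P:nl} and Theorem~\ref{T:lin} show that $\Phi$ is well defined and
\begin{equation}\label{selfmap}
\nm{\Phi(U)}_s\le C\big(\nm U_s^2+\nm\cD_{\W^s_p}\big).
\end{equation}
So $\Phi$ maps $\mathcal B$ into itself when $\delta$ and $\ep/\delta$ are small.

Let $\Phi'$ be the map associated with data $\cD'$, let $U'\in\mathcal B$, and put $U''=\Phi'(U')$. Then $\Phi(U)-U''\in X^s$ solves \eqref{lin} with coefficient $V(U)$ and right sides
\begin{gather*}
F(U,\cD)-F(U',\cD')-(\kappa(V-V')\cdot\nabla q'',0,0),\\
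h(U)-h(U')+(1-\Pi)((v-v')\cdot\nabla\eta'').
\end{gather*}
By Theorem~\ref{T:lin}(1), \eqref{nl2}, and \eqref{nl3},
\[
\nm{\Phi(U)-\Phi'(U')}_{s-1}\le C(\delta+\ep)\nm{U-U'}_{s-1}+C\nm{\cD-\cD'}_{\W^{s-1}_p}.
\]
For small $\delta$ and $\ep$, the map $\Phi$ is therefore a contraction. By Lemma~\ref{L:equiv} and the uniqueness in Theorem~\ref{T:lin}, its fixed points are exactly the solutions of \eqref{flat} in $\mathcal B$. With \eqref{selfmap}, this proves the first and third items. The second follows from Sobolev embedding and the smallness of $\delta$.

For the fourth item, let $(\gamma_j,\varsigma_j,\cD_j)\to(\gamma,\varsigma,\cD)$. The corresponding solutions satisfy $\nm{U_j}_s\le\delta$. By Rellich's theorem, any subsequence has a further subsequence that converges in $H^{s-1}\times H^s\times H^{s-1}$ on bounded sets, and hence locally in $C^2$. The $\eta_j$ are uniformly bounded, so $\cE\eta_j$ converges locally uniformly, and by the uniform Sobolev bounds also locally in $C^2$. The limit thus solves \eqref{flat} for $(\gamma,\varsigma,\cD)$. It lies in $\mathcal B$ by lower semicontinuity. By uniqueness, the whole sequence converges.
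\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
The negative assertions follow from Theorem~\ref{T2}. The positive ones follow from Theorem~\ref{T1} and Lemma~\ref{L:decay}. For $p=1$ and $\varsigma>0$ we apply regime II with exponent $3/2$, since $\ell^1\subset\ell^{3/2}$.
\end{proof}

\appendix

\section{Function space and PDE tools}\label{s:app}

\subsection{Operators on the spaces $\ell^pH^t$}

Let $E$ and $E'$ be finite products of complexified spaces $H^t$, $t\ge0$, on $\Omega$ or $\Sigma$, possibly with a zero boundary condition on $\Sigma_0$. We call a bounded operator $T:E\to E'$ \emph{quasilocal} if
\[
\nm{e^{-i\epsilon x_1}Te^{i\epsilon x_1}-T}_{E\to E'}\le C|\epsilon|\quad\text{for }|\epsilon|\le1.
\]
Sums, compositions, and bounded inverses of quasilocal operators are quasilocal. Examples are differential operators with smooth coefficients in $y$, traces, integration in $y$, and $\cE:H^t(\Sigma)\to H^{t+1/2}(\Omega)$. A Fourier multiplier $a(D):H^{t+l}\to H^t$ is bounded and quasilocal exactly when $|a|+|\pd_1a|\ls\br\xi^l$.

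\begin{lem}[Localization]\label{L:ql}
A quasilocal operator is bounded from $\ell^pE$ to $\ell^pE'$ for $1\le p\le2$. It also satisfies $\nm{Tf}_{\ell^\infty E'}\ls\nm f_{\ell^\infty E}$ for $f\in E$.
\end{lem}
\begin{proof}
Suppose $f,x_1f\in E$. Dividing the defining inequality by $\epsilon$ and letting $\epsilon\to0$, we see that $x_1Tf\in E'$ and $\nm{[x_1,T]f}_{E'}\le C\nm f_E$. Put $a_j=x_1-j+i$. By Cauchy-Schwarz,
\[
\nm{T\chi_jf}_{\ell^1E'}\ls\nm{a_jT\chi_jf}_{E'}\ls\nm{\chi_jf}_E.
\]
Summing in $j$ gives the case $p=1$, and interpolation with $p=2$ gives the intermediate cases. Finally, $Tf=a_jT(f/a_j)-[x_1,T](f/a_j)$, so $\nm{\chi_jTf}_{E'}\ls\nm{f/a_j}_E\ls\nm f_{\ell^\infty E}$.
\end{proof}

We also use three elementary facts. Convolution in $x$ with an integrable kernel is bounded on every space $\ell^pE$, including those built on $L^\infty$. For functions with spectrum in a fixed ball, the norms of $\ell^pH^t$ and $\ell^1L^\infty$ are equivalent to those of $L^p_{x_1}L^2_{x'}$ and $L^1_{x_1}L^\infty_{x'}$. Lastly, applying the usual product estimate on each slab and then H\"older's inequality in $j$ gives
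\begin{equation}\label{moser}
\nm{f_1f_2}_{\ell^1H^t}\ls\nm{f_1}_{\ell^{p_1}L^\infty}\nm{f_2}_{\ell^{p_1'}H^t}+\nm{f_1}_{\ell^{p_2}H^t}\nm{f_2}_{\ell^{p_2'}L^\infty}
\end{equation}
for $t\ge0$ and $1\le p_1,p_2\le\infty$. In particular, $H^t\subset\ell^2L^\infty$ and $H^t\cdot H^t\subset\ell^1H^t$ when $t$ exceeds half the dimension.

\begin{lem}[Commutators]\label{L:prod}
The following hold.
\begin{enumerate}
\item On $\Sigma$ we have
\[
\nm{[\Lambda^{r+1/2},v]\cdot\nabla\eta}_{\ell^1L^2}\ls\nm v_{\ell^1W^{1,\infty}}\nm\eta_{\ell^\infty H^{r+1/2}}+\nm v_{H^{r+1/2}}\nm\eta_{H^r}.
\]
\item On $\Sigma$ we have $|\br{v\cdot\nabla\theta,\Lambda\theta}|\ls\nm v_{H^r}\nm\theta^2_{H^{1/2}}$ for real $v$ and real $\theta\in H^1$.
\item On $\Omega$ we have $\nm{[\Lambda^t,V]\cdot\nabla q}_{L^2}\ls\nm V_{H^t}\nm q_{H^t}$ for $t>1+n/2$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $t=r+1/2$, $f=\nabla\eta$, and $v_j=\chi_jv$. Let $\tilde\chi_j=\tilde\chi(x_1-j)$, where $\tilde\chi\in C_c^\infty$ equals $1$ on $[-2,2]$. Then
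\[
[\Lambda^t,v_j]f=[\Lambda^t,v_j](\tilde\chi_jf)-v_j\Lambda^t((1-\tilde\chi_j)f).
\]
The kernel of $\Lambda^t$ is smooth and decays exponentially away from the origin. So the second term, and the part of the first in $|x_1-j|\ge2$, have $\ell^1L^2$ norm $\ls\nm{v_j}_{L^\infty}\nm f_{\ell^\infty L^2}$. By the Kato-Ponce inequality~\cite{KP}, the remaining part is bounded in $L^2$ by a multiple of
\[
\nm{\nabla v_j}_{L^\infty}\nm{\tilde\chi_jf}_{H^{t-1}}+\nm{v_j}_{H^t}\nm{\tilde\chi_jf}_{L^\infty}.
\]
We sum in $j$ and use $\nm f_{\ell^2L^\infty}\ls\nm\eta_{H^r}$.

For (2), symmetrization shows that the pairing is a constant multiple of
\[
\iint\hat v(\xi-\zeta)\cdot(\zeta\br\xi-\xi\br\zeta)\,\hat\theta(\zeta)\overline{\hat\theta(\xi)}\,d\xi\,d\zeta.
\]
Now use $|\zeta\br\xi-\xi\br\zeta|\le2|\xi-\zeta|\br\xi^{1/2}\br\zeta^{1/2}$ and Young's inequality.

For (3), extend $V$ and $q$ to $\R^n$. Horizontal frequencies satisfy
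\[
|\br\xi^t-\br\zeta^t|\ls|\xi-\zeta|\big(\br{\xi-\zeta}^{t-1}+\br\zeta^{t-1}\big).
\]
Young's inequality then bounds the commutator by $\nm{\widehat{\nabla V}}_{L^1}\nm q_{H^t}+\nm V_{H^t}\nm{\widehat{\nabla q}}_{L^1}$.
\end{proof}

\subsection{Known results in the layer}

\begin{lem}\label{L:tools}
Let $n\ge3$. Write $\dot H^{-1}$ for the space of functions on $\Sigma$ with $|\xi|^{-1}\hat f\in L^2$.
\begin{enumerate}
\item We have $\nm u_{H^1}\ls\nm{\mathbb D^0u}_{L^2}$ for $u\in{}_0H^1$.
\item For $q\in L^2(\Omega)$ there is $\psi\in{}_0H^1$ with $\nabla\cdot\psi=q$ and $\nm\psi_{H^1}\ls\nm q_{L^2}$.
\item For $f\in H^{1/2}\cap\dot H^{-1}$ there is $\psi\in{}_0H^1$ with $\nabla\cdot\psi=0$, $\psi_n|_\Sigma=f$, and $\nm\psi_{H^1}\ls\nm f_{H^{1/2}\cap\dot H^{-1}}$.
\item Let $Y\in W^{1,\infty}(\Omega;\R^n)$ satisfy $Y_n=0$ on $\pd\Omega$, and let $q,Y\cdot\nabla q\in L^2(\Omega)$. Then $\int_\Omega q\,Y\cdot\nabla q=-\frac12\int_\Omega(\nabla\cdot Y)q^2$.
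\item Let $f\in(L^2+L^\varpi)(\R^d)$ with $6<\varpi<\infty$, and suppose $\nabla f\in L^2$ and $\pd_1f\in\dot H^{-1}$. Then $\hat f$ is locally integrable and $\int(\xi_1^2|\xi|^{-2}+|\xi|^2)|\hat f|^2<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Items (1), (3), (4), and (5) are Proposition A.4, Corollary C.4, Proposition B.9, and Proposition B.4 of~\cite{ST}, respectively. For (2), apply~\cite[Proposition C.2]{ST} to the part of $q$ with horizontal frequencies $|\xi|\ge1$, and integrate the remaining part in $y$.
\end{proof}

\end{document}
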